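\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NLS}{\ensuremath{\mathsf{NLS}}}
\newcommand{\KdV}{\ensuremath{\mathsf{KdV}}}
\newcommand{\GP}{\ensuremath{\mathsf{GP}}}
\newcommand{\tGP}{\ensuremath{\widetilde{\mathsf{GP}}}}
\newcommand{\rtGP}{\ensuremath{\varepsilon\widetilde{\mathsf{GP}}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ti}[1]{\widetilde{#1}}
\newcommand{\ha}[1]{\widehat{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
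\newcommand{\bT}{\mathbf{T}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bz}{\mathbf{0}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}

\title{The KdV Limit of the NLS Hierarchy via Recursion Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of R.~Wegner's theorem that long waves of the \NLS{} hierarchy with nonzero boundary conditions follow two solutions of the \KdV{} hierarchy up to an error of order $\eps^2$. In hydrodynamic variables the recursion operator of the \NLS{} hierarchy has the form $\mc{L} = -2\sigma_3 + \eps^2 \mc{B}$, and $(\mc{L}^2 - 4)/(2\eps^2)$ reduces at $\eps = 0$ to two copies of the Lenard operator. This computation replaces the analysis of transmission coefficients. The uniform bounds require only polynomial conservation laws. The error is measured by an energy derived from the \KdV{} recursion operator, which also removes a loss of derivatives that appears from the fifth flow on.
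\end{abstract}

\tableofcontents

\section{Introduction}

Let $N \geq 2$. The first $N+1$ flows of the defocusing \NLS{} hierarchy form the system
\begin{equation} \tag{$\NLS_n$} \label{eqn:NLS}
    i \del_{t_n} q = F_n(q) := \frac{\delta \mc{H}^{\NLS}_n}{\delta \bar q}, \qquad 0 \leq n \leq N,
\end{equation}
for a complex function $q(\bt, x)$ on $\R^{N+1} \times \R$. The right-hand sides begin with
\[
    F_0 = q, \qquad F_1 = i q_x, \qquad F_2 = - q_{xx} + 2 |q|^2 q, \qquad F_3 = i (- q_{xxx} + 6 |q|^2 q_x).
\]
Our solutions satisfy $|q| \to 1$ as $|x| \to \infty$ and have no zeros. We write
\[
    q = a e^{i \varphi}, \qquad v = \varphi_x, \qquad w_\pm = \frac v2 \pm (a - 1),
\]
and define the long-wave profile $W = (W_+, W_-)$, for a parameter $\eps > 0$, by
\begin{equation} \label{eqn:ansatz}
    w(\bt, x) = \eps^2 W(\bT, X), \qquad X = \sqrt2 \eps x, \qquad T_n = \theta_n t_n, \qquad \theta_{2k} = 2 \theta_{2k-1} = 2 (\sqrt2 \eps)^{2k-1}.
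\end{equation}
R.~Wegner \cite{Wegner} compares $W_+$ and $-W_-$ with real solutions of the \KdV{} hierarchy
\begin{equation} \tag{$\KdV_m$} \label{eqn:KdV}
    \del_{T_m} U = K_m(U) := \del_X P_m(U), \qquad P_m = \frac12 \frac{\delta \mc{E}_m}{\delta U}, \qquad 0 \leq m \leq M := \Big\lfloor \frac{N-1}{2} \Big\rfloor,
\end{equation}
where $\mc{E}_0 = \int U^2 \dd X$, $\mc{E}_1 = \int U_X^2 + 2 U^3 \dd X$, and so on. Our purpose is a simpler proof of his main theorem, which appears in full as Theorem \ref{thm:main} once the notation is in place.

\subsection{The two recursions}

A \emph{monomial of type $(d, l)$} is a product of $d$ factors, each a component of the unknown or a derivative of one, with $l$ derivatives in total. A \emph{differential polynomial} is a linear combination of monomials. The following facts are classical \cite{AKNS,FT,Olver}.

The $F_n$ obey the AKNS recursion: there are real $G_n$ such that the formal series $F = \sum_{n \geq 0} F_n \ell^{-n-1}$ and $G = \frac12 + \sum_{n \geq 1} G_n \ell^{-n-1}$ in a real variable $\ell$ satisfy
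\begin{equation} \label{eqn:AKNS}
    \ell F = i F_x + 2 q G, \qquad G_x = 2 \Imag(\bar q F).
\end{equation}
Appendix \ref{app:AKNS} checks this against the normalization of \cite{Wegner}. Both $F_n$ and $G_n$ are differential polynomials in $(q, \bar q)$ with $d + l = n + 1$. Under a constant phase rotation $F_n$ transforms like $q$, while $G_n$ and the Hamiltonian densities are invariant. The Hamiltonians Poisson commute, that is, $\Imag(\bar F_j F_n)$ is the $x$-derivative of a phase-invariant differential polynomial.

The $P_m$ obey the Lenard recursion
\begin{equation} \label{eqn:Lenard}
    P_0 = U, \qquad \del_X P_{m+1} = \Pi(U) P_m, \qquad \Pi(U) = - \del_X^3 + 4 U \del_X + 2 U_X.
\end{equation}
Each $P_m$ is a differential polynomial with $2d + l = 2m + 2$ and linear part $(-\del_X^2)^m U$.

\subsection{From NLS to the renormalized long-wave hierarchy}

As in \cite{LW,Wegner}, the flows are recombined into the \tGP{} hierarchy
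\begin{equation} \tag{$\tGP_n$} \label{eqn:tGP}
    i \del_{t_n} q = \ti F_n := \sum_{0 \leq j \leq n/2} \binom{\lceil n/2 \rceil - \frac12}{j} (-4)^j F_{n-2j}.
\end{equation}
The case $n = 2$ is the Gross--Pitaevskii equation, with energy $\mc{H}^{\GP}_2 = \int |q_x|^2 + (|q|^2 - 1)^2 \dd x$. By the chain rule, passing from \eqref{eqn:NLS} to \eqref{eqn:tGP} replaces $W(\bT)$ by $W(\mathbf{c} \bT)$, where the nonzero entries of $\mathbf{c} \in \R^{(N+1) \times (N+1)}$ are
\[
    \mathbf{c}_{n-2j,n} = \binom{\lceil n/2 \rceil - \frac12}{j} \Big( - \frac{2}{\eps^2} \Big)^j.
\]
For $n \geq 1$, combine the Hamiltonian densities with the coefficients in \eqref{eqn:tGP}. The result is a differential polynomial in $w$. We discard its constant and linear terms and call the integral of the rest $\ti{\mc{H}}_n$. With $\sigma_3 = \diag(1, -1)$, the rescaled hierarchy consists of $\del_{T_0} W = 0$ and
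\begin{equation} \tag{$\rtGP_n$} \label{eqn:rtGP}
    \del_{T_n} W = J_A Y_n, \qquad Y_n = - \frac{1}{\eps^2 \theta_n} \sigma_3 \frac{\delta \ti{\mc{H}}_n}{\delta W}, \qquad 1 \leq n \leq N.
\end{equation}
Here $A = 1 + \frac{\eps^2}{2} (W_+ - W_-)$ is the amplitude $a$ in the new variables, and
\[
    (J_A Y)_\pm = \tfrac12 \del_X \big( A^{-1} (Y_+ + Y_-) \big) \pm \tfrac12 A^{-1} \del_X (Y_+ - Y_-).
\]

\subsection{Earlier approximation results}

V.~E.~Zakharov and E.~A.~Kuznetsov \cite{ZK} observed that multiscale limits such as the one from \NLS{} to \KdV{} carry the integrable structure with them. For the Gross--Pitaevskii equation, the transport approximation was justified by F.~B\'ethuel, R.~Danchin, and D.~Smets \cite{BDS}. The \KdV{} approximation was justified by F.~B\'ethuel, P.~Gravejat, J.-C.~Saut, and D.~Smets \cite{BGSS} and by D.~Chiron and F.~Rousset \cite{CR}; see also the recent work of G.~Schneider and N.~Thorin \cite{ST}. The idea of bounding $W$ by invariants of \GP{} that are close to those of \KdV{} comes from \cite{BGSS}, where the first few were computed.

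The only treatment of the whole hierarchy that we know is \cite{Wegner}. There the Hamiltonians are compared by means of Jost solutions, transmission coefficients, a system of eight Riccati equations for formal series, and a term-by-term study of the resulting recurrences. The uniform bounds are then derived from the low regularity conservation laws of R.~Killip, M.~Vi\c{s}an, and X.~Zhang \cite{KVZ} and of H.~Koch and D.~Tataru \cite{KT}, after rescaling to small data.

We keep the setting of \cite{Wegner} and its overall plan of consistency, uniform bounds, and Gr\"onwall's lemma. None of the tools just listed, and no result of that paper, enters our argument.

\subsection{Formal approximation}

All that we need to know about the limit $\eps \to 0$ is contained in one statement.

\begin{proposition} \label{prop:formal}
Let $n \geq 1$ and $m = \lfloor \frac{n-1}{2} \rfloor$.
\begin{enumerate}
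    \item[(i)] $Y_n$ is a polynomial in $\eps^2$, $W$, and the derivatives of $W$. Its monomials have types $(d, l)$ with $d \geq 1$, $l$ even, and $d + l \leq n + 1$, and they carry the factor $\eps^{2d + l - 2m - 2}$.
    \item[(ii)] Its value at $\eps = 0$ is $Y_n^0 = \big( -(-1)^n P_m(W_+), \, - P_m(-W_-) \big)$.
    \item[(iii)] For even $n$, the linear part of $Y_{n,\pm}$ is $(-\del_X^2)^m \big( \mp W_\pm + \frac{\eps^2}{4} \del_X^2 (W_+ - W_-) \big)$.
\end{enumerate}
\end{proposition}

Since $J_A = \del_X$ at $\eps = 0$, part (ii) identifies the limiting flows. The reason for it is that $Y_{2m+3}$ is obtained from $Y_{2m+1}$ by applying
\begin{equation} \label{eqn:square}
    \frac{\mc{L}^2 - 4}{2 \eps^2} = - (\sigma_3 \mc{B} + \mc{B} \sigma_3) + \frac{\eps^2}{2} \mc{B}^2, \qquad \text{where } \mc{L} = - 2 \sigma_3 + \eps^2 \mc{B}
\end{equation}
and $\mc{B}$ is the explicit operator \eqref{eqn:B}. The anticommutator retains only the diagonal of $\mc{B}$, and this consists of two Lenard operators. Squaring is a familiar route to the nonrelativistic limit of a Dirac operator \cite{Thaller}, and \cite{Wegner} points out that the Lax operator undergoes such a limit. We apply the device to the recursion operator.

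\subsection{Well-posedness results that we use}

The solutions to be compared are supplied by the following results, neither of which involves $\eps$. We write $H^{k,1} = \{u \in H^k : x u \in H^k\}$.

\textbf{(W1)} (X.~Liao and R.~Wegner \cite[Theorem 1.2, Corollary 1.7]{LW}.) Put $\omega = \frac{N-1}{2}$ and let $s, s' \in \N$ satisfy $s \geq 3N - 1 + \omega$ and $\frac{s + 3\omega}{2} \leq s' \leq s - N$. Let $q_0 = q_\ast + p_0$, where
\[
    |q_\ast|^2 - 1, \ \del_x q_\ast \in H^{s + N - \lceil \omega \rceil, 1}, \qquad p_0 \in H^s \cap H^{s',1}.
\]
Then \eqref{eqn:NLS} has a unique solution $q = e^{i \psi(\bt)} (q_\ast + p)$ with $q(\bz) = q_0$ and $p \in C(\R^{N+1}; H^s \cap H^{s',1})$, where $\psi$ is an explicit linear function. The map $p_0 \mapsto p(\bt)$ is continuous.

As $s$ can be arbitrarily large, these solutions are limits of smooth ones: mollify $q_\ast$, move the difference into $p_0$, and approximate $p_0$ by test functions.

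\textbf{(W2)} On Schwartz functions the flows \eqref{eqn:KdV} are global, commute, and conserve every $\mc{E}_j$ (see \cite{KKL} and its references). For $k \geq 4M$ they are locally well-posed in $H^k$, with continuous dependence on the data and a lifespan controlled by the norm (J.~L.~Bona and R.~Smith \cite{BS}, C.~E.~Kenig and D.~Pilod \cite[Theorem 1.1]{KP}).

\subsection{Quantitative approximation}

To pass from equations to solutions we prove a stability estimate for the \KdV{} hierarchy.

\begin{proposition} \label{prop:stability}
Let $h \in \N$ and $K = \sum_{m=0}^M \beta_m K_m$ with real $\beta_m$ and $\sum |\beta_m| \leq 1$. Suppose that real functions $U, \ti U \in C([0,T]; H^{2M + h + \max\{h, 2\}})$ and $\rho \in C([0,T]; H^h)$ satisfy
\[
    \del_t U = K(U), \qquad \del_t \ti U = K(\ti U) + \rho, \qquad U(0) = \ti U(0).
\]
Set $\Lambda_j = 1 + \|(U, \ti U)\|_{L^\infty H^{2(M+j)}}$. Then, with $C = C(M, h)$,
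\[
    \|\ti U - U\|_{L^\infty H^h} \leq C T e^{C T \Lambda_0^M} (1 + T \Lambda_h^M) \|\rho\|_{L^\infty H^h}.
\]
\end{proposition}

The corresponding step in \cite[Section 3.3]{Wegner} integrates by parts in the plain Sobolev norm. That works for $N \leq 4$, where our energy is also the plain norm. For $N \geq 5$ it loses derivatives, as Example \ref{ex:5} shows, so Proposition \ref{prop:stability} also fills a gap.

Correcting the energy for this loss is an idea of S.~Kwon \cite{Kwon}, extended to all orders by successive corrections in \cite{KP}. We obtain all corrections at once from the square root of the \KdV{} recursion operator. Such formal roots, and their description by Fourier symbols, are borrowed from the symmetry approach to integrability \cite{MSS,MN}.

Define $[\bT] = |T_2| + \dots + |T_N|$. Let $\mathbf{b}^\pm \in \R^{(M+1) \times (N+1)}$ have the entries $\mathbf{b}^+_{m,n} = -(-1)^n$ and $\mathbf{b}^-_{m,n} = 1$ for $m = \lfloor \frac{n-1}{2} \rfloor$, and zeros elsewhere. In the theorem, $L^\infty$ refers to all times.

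\begin{theorem}[{\cite[Theorem 1.12]{Wegner}}] \label{thm:main}
Let $q$ be a solution as in (W1) with $\mc{H}^{\GP}_2(q_0) < \frac83$, and let $\eps > 0$. Then $|q| > \delta$ for some $\delta > 0$, the profile \eqref{eqn:ansatz} belongs to $C(\R^{N+1}; H^{s-1})$, and $W(\mathbf{c} \bT)$ solves \eqref{eqn:rtGP}. Let $\pm U_\pm \in C(\R^{M+1}; H^{s-1})$ be the solutions of \eqref{eqn:KdV} with $U_\pm(\bz) = W_\pm(\bz)$.
\begin{enumerate}
    \item[(i)] For $0 \leq h \leq s - 1$,
    \[
        \|U_\pm\|_{L^\infty H^h} \leq C(h, \|U_\pm(\bz)\|_{H^{-1}}) \|U_\pm(\bz)\|_{H^h}.
    \]
    \item[(ii)] If $\eps < \eps_0(s, \|W(\bz)\|_{H^{s-1}})$, then for $2 \leq h \leq s - 1$,
    \[
        \|W\|_{L^\infty H^{h-1}} \leq C(h, \|W(\bz)\|_{H^h}) \|W(\bz)\|_{H^h}.
    \]
    \item[(iii)] For $0 \leq h \leq \lfloor \frac{s-N}{2} \rfloor$ there is $C = C(N, h, \delta)$ such that for all $\bT \in \R^{N+1}$,
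    \begin{align*}
        \left\| \begin{pmatrix} U_+(\mathbf{b}^+ \bT) \\ U_-(\mathbf{b}^- \bT) \end{pmatrix} - W(\mathbf{c} \bT) \right\|_{H^h}
        &\leq C \eps^2 [\bT]^{\frac12} \exp\Big( C [\bT] \big( 1 + \|(W, U)\|_{L^\infty H^{2M}}^M \big) \Big) \\
        &\quad \times \big( 1 + \|W\|_{L^\infty H^{N+1+h}}^{N+4} \big) \big( 1 + [\bT] \|(W, U)\|_{L^\infty H^{2(M+h)}}^{N-1} \big)^{\frac h2}.
    \end{align*}
\end{enumerate}
\end{theorem}

For $\eps \leq 1$ the proof gives the slightly stronger bound \eqref{eqn:sharper}.

\subsection{Examples}

\begin{example}[The third flow]
Here \eqref{eqn:tGP} reads $q_{t_3} = - q_{xxx} + 6 (|q|^2 - 1) q_x$. By Theorem \ref{thm:main}, both $W_+$ and $-W_-$ stay within $O(\eps^2)$ of solutions of $U_T = - U_{XXX} + 6 U U_X$ while $|t_3| \lesssim \eps^{-3}$.
\end{example}

\begin{example}[The fifth flow] \label{ex:5}
The limit is governed by $K_2 = \del_X^5 U - 10 U U_{XXX} - 20 U_X U_{XX} + 30 U^2 U_X$, whose linearization satisfies, for fixed smooth $U$,
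\[
    \int V K_2'(U) V \dd X = 5 \int U_X V_X^2 \dd X + O(\|V\|_{L^2}^2).
\]
The first term is not controlled by $\|V\|_{L^2}^2$. It is cancelled by passing to the energy $\int V^2 + 2 U (\del_X^{-1} V)^2 \dd X$, with the correction restricted to high frequencies of $V$. This is the energy of Section \ref{sec:stability} for $M = 2$, $h = 0$.
\end{example}

\subsection{Notation}

Sobolev indices are integers and $0 \in \N$. Constants $C$ never depend on $\eps$. We normalize the Fourier transform by $u(X) = \int \ha u(\xi) e^{i \xi X} \dd \xi$. We use the standard product and composition estimates in Sobolev spaces, and
\begin{equation} \label{eqn:wiener}
    \|\ha u\|_{L^1} \leq C \|u\|_{L^2}^{1 - \frac{1}{2j}} \|\del_X^j u\|_{L^2}^{\frac{1}{2j}}, \qquad j \geq 1.
\end{equation}

\section{Approximation of the AKNS recursion by the Lenard recursion}

\subsection{The recursion in hydrodynamic variables}

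Consider the formal Laurent series
\[
    \zeta = \ell (1 - 4 \ell^{-2})^{\frac12}, \qquad \mu_{2k-1} = \zeta^{2k-1}, \qquad \mu_{2k} = \ell \zeta^{2k-1},
\]
and let $\res$ extract the coefficient of $\ell^{-1}$. The binomial series shows that $\ti F_n = \res(\mu_n F)$. Write $e^{-i\varphi} F = f + i g$ with real $f$ and $g$. Then \eqref{eqn:AKNS} becomes
\begin{equation} \label{eqn:hydro}
    \ell f = 2 a G - v f - g_x, \qquad \ell g = f_x - v g, \qquad G_x = 2 a g.
\end{equation}
Let $f_n$, $g_n$, $\ti G_n$ be the residues of $\mu_n f$, $\mu_n g$, $\mu_n G$, and put $y_n = (f_n - \ti G_n, \, f_n + \ti G_n)$.

\begin{lemma} \label{lem:y}
Let $n \geq 1$. Then $y_n$ is a differential polynomial in $w$ with $d \geq 1$ and $d + l \leq n + 1$, and
\begin{equation} \label{eqn:yY}
    y_n = - \sqrt2 \eps \theta_n Y_n.
\end{equation}
In the variables \eqref{eqn:ansatz}, equation \eqref{eqn:tGP} implies \eqref{eqn:rtGP}.
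\end{lemma}

\begin{proof}
Since $e^{-i\varphi} \del_x^k q = (\del_x + i v)^k a$, the homogeneity and phase symmetry of $F_j$ and $G_j$ make $y_n$ a differential polynomial with $d + l \leq n + 1$ in $(a, v)$, hence in $w$.

By \eqref{eqn:AKNS}, the series $G^2 - |F|^2$ has derivative zero. Its coefficients are differential polynomials, so it equals its value $\frac14$ at $q = 0$. At $q = 1$ we also have $\ell F = 2G$, hence $F = 1/\zeta$ and $G = \ell/(2\zeta)$. There $\mu_n F$ and $\mu_n G$ are polynomials in $\ell$ and have no residue. Thus $y_n$ vanishes at $w = 0$, which means $d \geq 1$.

Up to a total derivative, the variation of the combined Hamiltonian density is
\[
    2 \Real\big( \ti F_n \, \delta \bar q \big) = 2 f_n \, \delta a + (\del_x \ti G_n) \, \delta \varphi
    \equiv 2 f_n \, \delta a - \ti G_n \, \delta v = \sigma_3 y_n \cdot \delta w.
\]
So $\delta \ti{\mc{H}}_n / \delta w$ and $\sigma_3 y_n$ differ by a constant. Both vanish at $w = 0$, so they agree, and rescaling gives \eqref{eqn:yY}. Finally, \eqref{eqn:tGP} says that $a_{t_n} = g_n$ and $\varphi_{t_n} = - f_n / a$. Therefore
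\[
    \del_{t_n} w_\pm = - \tfrac12 \del_x (a^{-1} f_n) \pm \tfrac12 a^{-1} \del_x \ti G_n,
\]
which is \eqref{eqn:rtGP} by \eqref{eqn:yY}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:formal}}

\begin{proof}[Proof of Proposition \ref{prop:formal}]
Fix $W \in C_c^\infty(\R; \R^2)$ and let $\eps$ be so small that $A > 0$. By Lemma \ref{lem:y}, each $y_n$ with $n \geq 1$ has compact support, so it is recovered from its derivative by $\del_X^{-1} = \int_{-\infty}^X$. Eliminating $g$ from \eqref{eqn:hydro} and writing $y_\pm = f \mp G$, we find
\begin{align*}
    \ell f &= 2 G - w_+ y_+ - w_- y_- + \tfrac14 \del_x \big( a^{-1} \del_x (y_+ - y_-) \big), \\
    \ell G_x &= 2 f_x + w_+ \del_x y_+ - w_- \del_x y_-.
\end{align*}
Multiply by $\mu_n$, take residues, and integrate the second equation. Since $\ell \mu_{2k-1} = \mu_{2k}$ and $\ell \mu_{2k} = \mu_{2k+1} + 4 \mu_{2k-1}$, the result is
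\[
    y_{2k} = \mc{L} y_{2k-1}, \qquad y_{2k+1} + 4 y_{2k-1} = \mc{L} y_{2k} \qquad (k \geq 1),
\]
where $\mc{L} = - 2 \sigma_3 + \eps^2 \mc{B}$ and
\begin{equation} \label{eqn:B}
    (\mc{B} y)_\pm = \tfrac12 \del_X \big( A^{-1} \del_X (y_+ - y_-) \big) - W_+ y_+ - W_- y_- \mp \del_X^{-1} \big( W_+ \del_X y_+ - W_- \del_X y_- \big).
\end{equation}
The recursion starts from $f_1 = - a v$ and $\ti G_1 = a^2 - 1$. By \eqref{eqn:yY}, this means that $Y_1 - W$ is $\eps^2$ times a quadratic form in $W$, and that
\begin{equation} \label{eqn:recursion}
    Y_{2m+2} = \Big( - \sigma_3 + \frac{\eps^2}{2} \mc{B} \Big) Y_{2m+1}, \qquad Y_{2m+3} = \frac{\mc{L}^2 - 4}{2 \eps^2} \, Y_{2m+1}.
\end{equation}

(i) Lemma \ref{lem:y} shows that $Y_n$ is a Laurent polynomial in $\eps$, with the stated factors and the stated bounds on $d$ and $d + l$. By \eqref{eqn:square} and \eqref{eqn:recursion}, $Y_n(X)$ is a smooth function of $\eps^2$ near zero. Since $W$ is arbitrary, no negative or odd power of $\eps$ occurs. In particular $l$ is even.

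(ii) At $\eps = 0$ the diagonal entries of $\mc{B}$ are
\[
    \pm \tfrac12 \del_X^2 - W_\pm - \del_X^{-1} W_\pm \del_X = \mp \tfrac12 \del_X^{-1} \Pi(\pm W_\pm).
\]
Hence \eqref{eqn:square} equals $\diag\big( \del_X^{-1} \Pi(W_+), \del_X^{-1} \Pi(-W_-) \big)$ there. As $Y_1^0 = W$, the claim follows from \eqref{eqn:Lenard} and \eqref{eqn:recursion}.

(iii) The linear parts satisfy \eqref{eqn:recursion} with the operators evaluated at $W = 0$. There $\mc{B} = \frac12 \left( \begin{smallmatrix} 1 & -1 \\ 1 & -1 \end{smallmatrix} \right) \del_X^2$, so $\mc{B}^2 = 0$ and \eqref{eqn:square} equals $- \del_X^2$.
\end{proof}

\section{Approximation of solutions}

\subsection{Proof of the uniform bounds}

A monomial of type $(d, l)$ in $u$, with $d \geq 2$ and $l$ even, satisfies
\begin{equation} \label{eqn:monomial}
    \Big| \int \del_X^{l_1} u_{i_1} \cdots \del_X^{l_d} u_{i_d} \dd X \Big| \leq C \|\del_X^{l/2} u\|_{L^2}^2 \|\ha u\|_{L^1}^{d-2}.
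\end{equation}
This is Young's convolution inequality, because the two largest of $d$ frequencies with sum zero are comparable. We recover functionals from their gradients by $\mc{F}(u) = \int_0^1 \int \frac{\delta \mc{F}}{\delta u}(\lambda u) \cdot u \dd X \dd \lambda$.

\begin{proof}[Proof of Theorem \ref{thm:main}, except for (iii)]
\textbf{The bound for $U$.} We use the classical interpolation argument (compare \cite{Lax}). For $j \geq 1$, the difference $\mc{E}_j(U) - \|\del_X^j U\|_{L^2}^2$ consists of integrals of monomials with $d \geq 3$ and $2d + l = 2j + 4$. By \eqref{eqn:monomial} and \eqref{eqn:wiener}, each is at most $C \|\del_X^j U\|_{L^2}^\gamma \|U\|_{L^2}^{d - \gamma}$ with $\gamma = 2 - \frac{3(d-2)}{2j} < 2$. Hence
\begin{equation} \label{eqn:coercive}
    \big| \mc{E}_j(U) - \|\del_X^j U\|_{L^2}^2 \big| \leq \tfrac12 \|\del_X^j U\|_{L^2}^2 + C \|U\|_{L^2}^{2 + 4j/3}.
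\end{equation}
For a solution with Schwartz data $U_0$, conservation of $\mc{E}_0$ and $\mc{E}_h$ therefore gives
\[
    \|U\|_{L^\infty H^h} \leq C \big( \|U_0\|_{H^h} + \|U_0\|_{L^2}^{h+1} \big) \leq C \big( 1 + \|U_0\|_{H^{-1}}^h \big) \|U_0\|_{H^h}.
\]
By (W2) and density, the flows are global and commute on $H^{s-1}$, and they obey the same bound there. This proves (i).

\textbf{Conservation laws for $q$.} Along a smooth solution, the time derivatives of $\mc{H}^{\GP}_2$ are combinations of the integrals $\int \Imag(\bar F_j F_n) \dd x$. So are those of $\ti{\mc{H}}_k$ if $q$ has no zeros. These integrals vanish, because a phase-invariant differential polynomial has equal limits at $\pm \infty$. By approximation, $\mc{H}^{\GP}_2$ is conserved for the given solution. At every point,
\[
    \tfrac43 (a - 1)^2 (a + 2) \leq 2 \int |a_x| \, |a^2 - 1| \dd x \leq \mc{H}^{\GP}_2(q_0) < \tfrac83,
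\]
so $\delta < a < \sqrt3$ for some $\delta > 0$. It follows that $W \in H^{s-1}$ depends continuously on $p \in H^s$, and hence on $\bT$. Since $s \geq N + 4$, the solution is regular enough for the pointwise computation in Lemma \ref{lem:y}. Thus $W(\mathbf{c} \bT)$ solves \eqref{eqn:rtGP}.

\textbf{The bound for $W$.} Let $\eps \leq 1$. The functional $I_j = 2 (\eps^2 \theta_{2j+2})^{-1} \ti{\mc{H}}_{2j+2}$ has gradient $- 2 \sigma_3 Y_{2j+2}$. By Proposition \ref{prop:formal},
\begin{equation} \label{eqn:I}
    I_j = \mc{E}_j(W_+) + \mc{E}_j(-W_-) + \frac{\eps^2}{4} \|\del_X^{j+1} (W_+ - W_-)\|_{L^2}^2 + \eps^2 \mc{N}_j,
\end{equation}
where the monomials in $\mc{N}_j$ have $d \geq 3$, $d + l \leq 2j + 4$, and $l$ even. Thus $l \leq 2j$, and \eqref{eqn:monomial} gives
\begin{equation} \label{eqn:N}
    |\mc{N}_j| \leq C \|W\|_{H^j}^2 (1 + \|W\|_{H^1})^{2j+2}.
\end{equation}
In particular $I_j$ is continuous on $H^{j+1}$, so it is conserved for $j \leq s - 2$.

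Take $j = h - 1$ and $\nu = \|W(\bz)\|_{H^h}$. We may assume $\nu > 0$, since otherwise the energy vanishes and $W \equiv 0$. We have $|I_0| + |I_j| \leq C(h, \nu) \nu^2$. Consider a time at which
\begin{equation} \label{eqn:bootstrap}
    \eps^2 (|\mc{N}_0| + |\mc{N}_j|) \leq \nu^2.
\end{equation}
Then \eqref{eqn:I} for $I_0$ yields $\|W\|_{L^2} \leq C(h, \nu) \nu$. Next, \eqref{eqn:I} for $I_j$ and \eqref{eqn:coercive} yield $\|W\|_{H^j} \leq C_1 \nu$, where $C_1 = C_1(h, \nu) \geq 1$ is increasing in $\nu$. If $\eps < \eps_0(s, \|W(\bz)\|_{H^{s-1}})$, then \eqref{eqn:N} shows that \eqref{eqn:bootstrap} holds whenever $\|W\|_{H^j} \leq 2 C_1 \nu$. So the continuous function $\|W(\bT)\|_{H^j}$ takes no value in $(C_1 \nu, 2 C_1 \nu]$. It is at most $\nu$ at $\bT = \bz$, and (ii) follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:stability}} \label{sec:stability}

For $M = 0$ the operator $K$ is a multiple of $\del_X$ and the claim is immediate, so let $M \geq 1$. We construct a formal quadratic form that every linearized flow conserves exactly, and then cut it off.

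\textbf{Symbols.} A \emph{symbol} is a sequence $Q = (Q_k)_{k \geq 0}$ of functions $Q_k(\xi; \eta)$ of $\xi \in \R$ and $\eta \in \R^k$, symmetric in the entries of $\eta$. We omit the index $k$ when the argument determines it. Write $|\eta| = \sum |\eta_i|$ and $\Sigma = \sum \eta_i$. For $I \subset \{1, \dots, k\}$, write $\eta_I = (\eta_i)_{i \in I}$ and $\Sigma_I = \sum_{i \in I} \eta_i$. A symbol with finitely many nonzero components stands for the operator
\[
    Q[U] V = \sum_k \frac{1}{k!} \iint Q_k(\xi; \eta) \, \ha U(\eta_1) \cdots \ha U(\eta_k) \, \ha V(\xi) \, e^{i (\xi + \Sigma) X} \dd \eta \dd \xi.
\]
Fix $m \leq M$ and expand
\[
    K_m(U) = \sum_{k=1}^{m+1} \frac{1}{k!} \int \kappa_k(\eta) \, \ha U(\eta_1) \cdots \ha U(\eta_k) \, e^{i \Sigma X} \dd \eta.
\]
Here $\kappa_k$ is a symmetric homogeneous polynomial of the odd degree $2m + 3 - 2k$. The linearization $D = K_m'(U)$ and its adjoint $D^\ast$ have the symbols $\kappa(\xi, \eta)$ and $\kappa(- \xi - \Sigma, \eta)$. Composition of operators and differentiation along $\del_t U = K_m(U)$ are given by
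\begin{equation} \label{eqn:calculus}
    (Q \ti Q)(\xi; \eta) = \sum_I Q(\xi + \Sigma_I; \eta_{I^c}) \, \ti Q(\xi; \eta_I), \qquad
    \dot Q(\xi; \eta) = \sum_{I \neq \emptyset} \kappa(\eta_I) \, Q(\xi; \Sigma_I, \eta_{I^c}).
\end{equation}
If $|\xi| > |\eta|$, then all arguments of $Q$ and $\ti Q$ in \eqref{eqn:calculus} satisfy the same inequality. So these formulas also apply to infinite sequences of smooth functions defined only on the cones $\{|\xi| > |\eta|\}$. Such sequences form an associative algebra, the dot is a derivation of it, and the element $\del_X$, whose only component is $i \xi$, is invertible.

\begin{lemma} \label{lem:S}
There is a symbol $S$ on the cones, depending only on $h$, such that $S_0 = \xi^{2h}$, each $S_k$ is homogeneous of degree $2h - 2k$, and $\dot S + D^\ast S + S D = 0$ for all $m \geq 1$.
\end{lemma}

\begin{proof}
The flow preserves both Poisson operators (see \cite[Section 7.3]{Olver}):
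\begin{equation} \label{eqn:poisson}
    D \del_X + \del_X D^\ast = 0, \qquad D \Pi + \Pi D^\ast = \dot \Pi.
\end{equation}
Indeed, the first identity holds because $D = \del_X P_m'$ and the Hessian $P_m'$ is symmetric. For the second, \eqref{eqn:Lenard} gives $D = \Pi P_{m-1}' + L$ with $L = 2 P_{m-1} \del_X + 4 (P_{m-1})_X$. The terms with $P_{m-1}'$ cancel, and Leibniz' rule gives $L \Pi + \Pi L^\ast = 4 K_m \del_X + 2 (K_m)_X = \dot \Pi$.

By \eqref{eqn:poisson}, the derivation $\nabla Q = \dot Q - D Q + Q D$ annihilates the recursion operator $\mc{R} = \Pi \del_X^{-1}$, whose nonzero components are $\mc{R}_0 = \xi^2$ and $\mc{R}_1 = 4 + 2 \eta / \xi$. We solve $Z^2 = \mc{R}$ with $Z_0 = \xi$. The $k$-th component of this equation expresses $(2 \xi + \Sigma) Z_k$ in terms of $\mc{R}_k$ and $Z_1, \dots, Z_{k-1}$. As $2 \xi + \Sigma \neq 0$ on the cone, it determines $Z_k$, which is homogeneous of degree $1 - 2k$.

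Now $Z (\nabla Z) + (\nabla Z) Z = \nabla \mc{R} = 0$. A lowest nonzero component of $\nabla Z$ would satisfy $(2 \xi + \Sigma) (\nabla Z)_k = 0$, so $\nabla Z = 0$. Then $S = i \del_X^{-1} Z^{2h+1}$ has the required properties, because $\del_X^{-1} D = - D^\ast \del_X^{-1}$.
\end{proof}

\textbf{Cutoff.} Let $\tau \geq 1$, and let $\chi$ be smooth with $\chi = 0$ on $[0, 2]$ and $\chi = 1$ on $[3, \infty)$. Define, for all frequencies,
\[
    Q_0 = \xi^{2h}, \qquad Q_k = \chi\Big( \frac{|\xi|}{\tau + |\eta|} \Big) S_k \quad (1 \leq k < M), \qquad Q_k = 0 \quad (k \geq M).
\]
These functions are locally Lipschitz, and homogeneity gives
\begin{equation} \label{eqn:Q}
    |Q_k| \leq C |\xi|^{2h - 2k} \leq C \tau^{-2k} |\xi|^h |\xi + \Sigma|^h \qquad \text{on the support of } Q_k.
\end{equation}

\begin{lemma} \label{lem:E}
Let $E = \dot Q + D^\ast Q + Q D$. If $m = 0$, then $E = 0$. If $1 \leq m \leq M$, then $E_0 = 0$ and
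\[
    |E_k(\xi; \eta)| \leq C \tau^{2 - 2k} \, |\eta| \, (\tau + |\eta|)^{2m-2} \, (|\xi| + |\eta|)^{2h}, \qquad k \geq 1.
\]
\end{lemma}

\begin{proof}
For $m = 0$ we have $E_k = i \big( \Sigma - (\xi + \Sigma) + \xi \big) Q_k = 0$. Let $m \geq 1$. Since $\kappa$ is odd, \eqref{eqn:calculus} shows that $E_k(\xi; 0) = 0$ for all $k \geq 0$. Both sides of the inequality are homogeneous in $(\xi, \eta, \tau)$ of degree $2h + 2m + 1 - 2k$, so we may take $\tau = 1$. There are three regions.

\emph{(a) $|\xi| \geq 3 (1 + |\eta|)$.} All cutoffs that occur equal $1$. If $k < M$, then $E_k = 0$ by Lemma \ref{lem:S}. If $k \geq M$, then $E_k$ agrees with a smooth function on the cone that is homogeneous of degree at most $2h + 1$ and vanishes at $\eta = 0$. Hence $|E_k| \leq C |\eta| |\xi|^{2h}$.

\emph{(b) $|\xi| \leq 3 (1 + |\eta|)$ and $|\eta| \geq 1$.} Each term of $E_k$ is a value of $Q$, which is $O(|\eta|^{2h})$, times a value of some $\kappa_j$. For $j \geq 2$ the latter is $O(|\eta|^{2m-1})$. The factor $\kappa_1$ is $O(|\eta|^{2m+1})$, but it only multiplies $Q_k(\xi; \eta)$, which is $O(|\eta|^{2h-2})$ because $|\xi| \geq 2 |\eta|$ on its support. Hence $|E_k| \leq C |\eta|^{2h + 2m - 1}$.

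\emph{(c) $|\xi| \leq 6$ and $|\eta| \leq 1$.} Lipschitz continuity gives $|E_k| \leq C |\eta|$, which suffices if $|\xi| + |\eta| \geq 2$. Otherwise all cutoffs vanish and $E_k = (D^\ast Q_0 + Q_0 D)_k$. This is zero for $k > m$. For $k \leq m$ it is a homogeneous polynomial of degree at least $2h + 1$ that vanishes at $\eta = 0$. Hence $|E_k| \leq C |\eta| (|\xi| + |\eta|)^{2h}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stability}]
Put $V = \ti U - U$ and $\tau^2 = C_0 \Lambda_0$, and recall that $\|\ha U\|_{L^1} \leq C \|U\|_{H^1} \leq C \Lambda_0$. If $C_0 = C_0(M, h)$ is large, then \eqref{eqn:Q} gives
\[
    \Big| \int V_1 \, Q[U] V_2 - \del_X^h V_1 \, \del_X^h V_2 \dd X \Big| \leq \tfrac12 \|\del_X^h V_1\|_{L^2} \|\del_X^h V_2\|_{L^2}.
\]
So the energy $e_h = \Real \int V \, Q[U] V \dd X$ is comparable to $\|\del_X^h V\|_{L^2}^2$. It is differentiable in time, since $U \in C^1([0,T]; H^1)$ and $V \in C^1([0,T]; H^h)$. Let $E^{(m)}$ be the symbol of Lemma \ref{lem:E} for the $m$-th flow, and let $\rho_m = K_m(U + V) - K_m(U) - K_m'(U) V$. Then
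\[
    \frac{\mathrm{d} e_h}{\mathrm{d} t} \leq \sum_{m=1}^M \Big| \int V \, E^{(m)}[U] V \dd X \Big| + C \|V\|_{H^h} \Big( \|\rho\|_{H^h} + \sum_{m=1}^M \|\rho_m\|_{H^h} \Big).
\]
Since $(|\xi| + |\eta|)^{2h} \leq C (|\xi|^h |\xi + \Sigma|^h + |\eta|^{2h})$, Lemma \ref{lem:E} implies
\[
    |E^{(m)}_k| \leq C \tau^{2m-2} \tau^{2-2k} \Big( (1 + |\eta|)^{2m-1} |\xi|^h |\xi + \Sigma|^h + (1 + |\eta|)^{2m + 2h - 1} \Big).
\]
We apply the Cauchy--Schwarz inequality in $\xi$, and then the bound $\tau^{2-2k} \int (1 + |\eta|)^j \prod_i |\ha U(\eta_i)| \dd \eta \leq C \|U\|_{H^{j+1}}$. This gives
\[
    \Big| \int V \, E^{(m)}[U] V \dd X \Big| \leq C \Lambda_0^M \|V\|_{H^h}^2 + C \Lambda_h^M \|V\|_{L^2}^2.
\]
Each monomial of $\rho_m$ has at most $m + 1$ factors and at most $2m - 1$ derivatives, and at least two of its factors come from $V$. In Fourier space, move all derivatives to the factor of highest frequency. Estimate a different factor $\ha V$ in $L^2$ and all the others in $L^1$. This gives $\|\rho_m\|_{H^h} \leq C \Lambda_h^M \|V\|_{L^2}$.

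Consequently $e = e_0 + e_h$, which is comparable to $\|V\|_{H^h}^2$, satisfies $e(0) = 0$ and
\[
    \frac{\mathrm{d} e}{\mathrm{d} t} \leq C \Lambda_0^M e + C \sqrt{e} \, \big( \Lambda_h^M \|V\|_{L^2} + \|\rho\|_{H^h} \big).
\]
For $h = 0$, Gr\"onwall's lemma yields $\|V\|_{L^\infty L^2} \leq C T \exp(C T \Lambda_0^M) \|\rho\|_{L^\infty L^2}$. We insert this in the inequality for general $h$ and apply Gr\"onwall's lemma once more.
\end{proof}

\subsection{Proof of the error estimate}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
Since $s \geq N + 4$, both $N + 1 + h$ and $2(M + h)$ are at most $s - 1$. Let $V(\bT)$ be the difference to be estimated, and put
\[
    T = [\bT], \qquad \Gamma = 1 + \|W\|_{L^\infty H^{N+1+h}}, \qquad \Lambda_j = 1 + \|(W, U)\|_{L^\infty H^{2(M+j)}}.
\]
Both terms of $V$ are independent of $T_0$, and $T_1$ acts on both by the same translation. So $V(T_0, T_1, 0, \dots, 0) = 0$. We may assume $T > 0$, and we move from that point to $\bT$ along the segment
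\[
    [0, T] \ni t \longmapsto (T_0, T_1, t T_2 / T, \dots, t T_N / T).
\]
Because $\delta < A < \sqrt3$, the composition estimate gives $\|A^{-1} - 1\|_{H^{h+1}} \leq C \eps^2 \Gamma$, and therefore
\begin{equation} \label{eqn:J}
    \|(J_A - \del_X) Y\|_{H^h} \leq C \eps^2 \Gamma \|Y\|_{H^{h+1}}.
\end{equation}

\textbf{The case $\eps \leq 1$.} The monomials of $Y_n$ have $d \leq N + 1$ and $l \leq N$. Proposition \ref{prop:formal} (i) and \eqref{eqn:J} thus bound the residual:
\[
    \|J_A Y_n - \del_X Y_n^0\|_{H^h} \leq \|(J_A - \del_X) Y_n\|_{H^h} + \|Y_n - Y_n^0\|_{H^{h+1}} \leq C \eps^2 \Gamma^{N+2}.
\]
By Proposition \ref{prop:formal} (ii), the restrictions of $\pm U_\pm(\mathbf{b}^\pm \, \cdot)$ and $\pm W_\pm(\mathbf{c} \, \cdot)$ to the segment satisfy the hypotheses of Proposition \ref{prop:stability}, with $\beta_m = \sum_{n \geq 2} \mathbf{b}^\pm_{m,n} T_n / T$ and $\|\rho\|_{H^h} \leq C \eps^2 \Gamma^{N+2}$. Hence
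\begin{equation} \label{eqn:sharper}
    \|V(\bT)\|_{H^h} \leq C \eps^2 \, T e^{C T \Lambda_0^M} (1 + T \Lambda_h^M) \, \Gamma^{N+2}.
\end{equation}
For $h = 0$ the exponential absorbs the bracket. For $h \geq 1$ we use $2M \leq N - 1$ to write
\[
    (1 + T \Lambda_h^M)^2 \leq (1 + T)(1 + T \Lambda_h^{N-1}) \leq C (1 + T)^2 \big( 1 + T (\Lambda_h - 1)^{N-1} \big)^h.
\]
Since $T (1 + T) \leq C T^{1/2} e^T$, the estimate (iii) follows.

\textbf{The case $\eps > 1$.} Here crude bounds suffice. The energy gives $\|w\|_{L^2} \leq C(\delta)$, that is, $\|W\|_{L^2} \leq C \eps^{-3/2}$. By \eqref{eqn:wiener} with $j = 2$ we get $\eps \|\ha W\|_{L^1} \leq C \Gamma$. A monomial of $Y_n$ with $d$ factors carries at most $\eps^{d+1}$, so its $H^{h+1}$ norm is at most $C \eps^2 (\eps \|\ha W\|_{L^1})^{d-1} \Gamma$. With \eqref{eqn:J} we obtain $\|J_A Y_n\|_{H^h} \leq C \eps^4 \Gamma^{N+2}$. Moreover (i) gives $\|U\|_{L^\infty H^{N+1+h}} \leq C \Gamma$, and so $\|K_m(\pm U_\pm)\|_{H^h} \leq C \Gamma^{M+1}$. Estimating $V$ either directly or by its derivative along the segment, we find
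\[
    \|V(\bT)\|_{H^h} \leq C \Gamma^{N+2} \min\{1, \eps^4 T\} \leq C \eps^2 T^{\frac12} \Gamma^{N+2}. \qedhere
\]
\end{proof}

\appendix

\section{Normalization of the AKNS recursion} \label{app:AKNS}

In \cite{LW,Wegner} the Hamiltonians are the real functionals determined by $\int q r \dd x = i \sum_n \mc{H}^{\NLS}_n \ell^{-n-1}$. Here $\ell$ is twice the spectral parameter and $r = i \bar q \ell^{-1} + \dots$ is the formal solution of $r_x = i \ell r - q r^2 + \bar q$. We recall why this definition leads to \eqref{eqn:AKNS}.

Let $F = q \ell^{-1} + \dots$ be the formal solution of $\ell F = i F_x + q (1 - 2 i r F)$, and put $G = \frac12 - i r F$. Integrating the linearized Riccati equation against $i F$ gives
\[
    \delta \int q r \dd x = \int i F \, \delta \bar q + (r - i r^2 F) \, \delta q \dd x.
\]
So the coefficients of $F$ are the gradients $F_n$, and $i \bar F = r - i r^2 F$ because the Hamiltonians are real. Therefore
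\[
    G_x = - i \big( \bar q F + q (i r + r^2 F) \big) = 2 \Imag(\bar q F).
\]

\end{document}
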